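\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{{\bf Example}}
\numberwithin{equation}{section}
\setlist[enumerate,1]{leftmargin=*,label=\textup{(\arabic*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Kochen--Specker colourings of integer vectors]{On Kochen--Specker colourings of integer vectors with restricted norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cortez, Morales, and Reyes left open whether the vectors in $\Z^3$ whose squared length divides a power of $6$ admit a Kochen--Specker colouring. We show that they do. Replacing $6$ by $N$, we decide colourability for every $N<606$ and for several infinite families. We also prove that there are infinitely many minimal uncolourable $N$, so that, unlike in dimensions four and five, no finite list of divisibility conditions describes the answer. Finally, for every $N>1$ we show that no colouring exists in large dimension, and we find the exact threshold for $N=5$.
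\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A \emph{frame} in $\R^d$ is a set of $d$ pairwise orthogonal non-zero vectors. A \emph{Kochen--Specker colouring}, or simply a \emph{colouring}, of a set $S\subset\R^d\setminus\{0\}$ is a map $c\colon S\to\{0,1\}$ such that parallel vectors have the same colour, no two orthogonal vectors both have colour $1$, and every frame contained in $S$ has a vector of colour $1$. We do not distinguish between parallel vectors when speaking of colours or frames. We call
\[
q(v)\coloneqq v\cdot v=v_1^2+\dots+v_d^2
\]
the \emph{norm} of $v$, and for $N\in\N$ we set
\[
\cS_d(N)\coloneqq\left\{v\in\Z^d : q(v)\text{ divides a power of }N\right\}.
\]
This set depends only on the prime divisors of $N$, and $\cS_d(M)\subset\cS_d(N)$ if $M\mid N$.

\begin{example}
The norm of a primitive vector in $\Z^3$ is not divisible by $4$. Hence, up to scaling, $\cS_3(2)$ consists of the standard basis vectors $e_1,e_2,e_3$ and the six vectors $(0,1,\pm1)$, $(1,0,\pm1)$, $(1,\pm1,0)$. These form four frames. One obtains a colouring by giving colour $1$ to $(1,0,0)$, $(1,-1,0)$, and $(1,0,-1)$.
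\end{example}

Kochen and Specker \cite{KS} proved that $\R^3\setminus\{0\}$ has no colouring, and deduced that quantum mechanics has no non-contextual hidden variable model. For rational vectors, the existence of a colouring depends on the arithmetic of sums of squares. There are uncolourable sets of integer vectors \cite{Bub,Peres}. On the other hand, Godsil and Zaks \cite{GZ} coloured the rational unit vectors in $\R^3$ by reduction modulo $2$, a fact on which Meyer \cite{Meyer} based his discussion of measurements of finite precision.

The orthogonal projection onto a vector of $\cS_d(N)$ has entries in $\Z[\frac1N]$. For this reason the sets $\cS_d(N)$ arise in the work of Ben-Zvi, Ma, and Reyes \cite{BMR} on non-commutative spectrum functors. Cortez, Morales, and Reyes \cite[Question 2]{CMR} asked for which $N$ and $d\geq3$ they are colourable. In dimension three the following was known.

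\begin{theorem}[\cite{BMR,Bub,CMR}]\label{thm:known3}
\hfill
\begin{enumerate}
\item If $6\nmid N$, then $\cS_3(N)$ is colourable.
\item If $N$ is divisible by $30$, $462$, or $714$, then $\cS_3(N)$ is not colourable.
\end{enumerate}
\end{theorem}

Part (1) comes from \cite[Theorem 3.4]{BMR}. The value $30$ comes from a set in \cite{Bub}, the value $462$ is \cite[Theorem 3]{CMR}, and the value $714$ is a computation of Salt, confirmed in \cite[Section 2.2]{CMR}. In dimensions four and five the answer is a single divisibility condition.

\begin{theorem}[Lemma 4, Theorem 5, and Proposition 6 of \cite{CMR}]\label{thm:knownd}
\hfill
\begin{enumerate}
\item If $\cS_d(N)$ is not colourable, then neither is $\cS_{d+1}(N)$.
\item For $d\in\{4,5\}$, the set $\cS_d(N)$ is colourable if and only if $N$ is odd.
\item The set $\cS_6(3)$ is not colourable.
\end{enumerate}
\end{theorem}

The first case not covered by Theorem \ref{thm:known3} is $N=6$. In \cite[Section 2.1]{CMR} the uncolourability of $\cS_3(6)$ is put forward as a natural guess which the authors could neither prove nor refute. Our first theorem refutes it, and gives the first colourable cases with $6\mid N$.

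\begin{theorem}\label{thm:colourable}
The set $\cS_3(6)$ is colourable. More generally, $\cS_3(N)$ is colourable in each of the following cases.
\begin{enumerate}
\item Every odd prime divisor of $N$ is congruent to $1$ or $3$ modulo $8$.
\item For some $r\in\{7,13,23\}$, every prime divisor $p\geq5$ of $N$ is congruent to $1$ or $r$ modulo $24$.
\item We have $N=6p_1p_2$ with primes $p_1\equiv7\pmod{24}$ and $p_2\equiv13\pmod{24}$.
\end{enumerate}
In particular, $\cS_3(6p)$ is colourable for every prime $p\not\equiv5\pmod{24}$.
\end{theorem}

In the excluded residue class, the prime $5$ is not the only exception.

\begin{theorem}\label{thm:174}
The sets $\cS_3(6\cdot29)$ and $\cS_3(6\cdot53)$ are not colourable.
\end{theorem}

\begin{remark}
The search described in \cite[Section 2.2]{CMR} found colourings of the vectors with norm dividing $(6p)^2$ for $7\leq p\leq103$. The proof of Theorem \ref{thm:174} uses vectors of norm $54$, which that search does not include.
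\end{remark}

We call $N$ \emph{minimal} if $\cS_3(N)$ is not colourable but $\cS_3(M)$ is colourable for every proper divisor $M$ of $N$. Thus $\cS_3(N)$ is uncolourable precisely if $N$ has a minimal divisor.

\begin{corollary}\label{cor:small}
For squarefree $N<606$, the set $\cS_3(N)$ is uncolourable if and only if
\[
30\mid N\qquad\text{or}\qquad N\in\{174,318,462\}.
\]
The integers $30$, $174$, $318$, $462$, and $714$ are minimal.
\end{corollary}

In view of Theorem \ref{thm:knownd} (2), one might hope to answer the question in dimension three by completing this list. Our next theorem shows that this is impossible. By Theorem \ref{thm:known3} (1), its hypothesis cannot be weakened.

\begin{theorem}\label{thm:avoid}
For every $M\in\N$ with $\gcd(M,6)=1$, there exists $N\in\N$ with $\gcd(N,M)=1$ such that $\cS_3(N)$ is not colourable.
\end{theorem}

\begin{corollary}\label{cor:infinite}
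There are infinitely many minimal integers.
\end{corollary}

For $d\geq6$, Theorem \ref{thm:knownd} leaves open all $N>1$ coprime to $6$. We show that both behaviours occur for such $N$.

\begin{theorem}\label{thm:higher}
\hfill
\begin{enumerate}
\item If $p$ is a prime divisor of $N$ and $d\geq2p$, then $\cS_d(N)$ is not colourable.
\item If every prime divisor of $N$ is congruent to $1$ modulo $4$ and $d\leq9$, then $\cS_d(N)$ is colourable.
\end{enumerate}
In particular, $\cS_d(5)$ is colourable if and only if $d\leq9$.
\end{theorem}

\begin{remark}
The bound $2p$ is sharp for $p\in\{2,3,5\}$. For $p=3$ our argument replaces the computer calculation behind Theorem \ref{thm:knownd} (3).
\end{remark}

Section \ref{sec:colourable} constructs the colourings of Theorem \ref{thm:colourable}. In Section \ref{sec:174} we compare two colourings of $\cS_3(6)$ and obtain Theorem \ref{thm:174} and Corollary \ref{cor:small}. In Section \ref{sec:avoid} we let the resulting configuration vary with a rational parameter, which yields Theorem \ref{thm:avoid} and Corollary \ref{cor:infinite}. Section \ref{sec:other} contains the proof of Theorem \ref{thm:higher} and records the cases that we do not decide.

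\section{Proof of Theorem \ref{thm:colourable}}\label{sec:colourable}

In this section all vectors of a frame are taken to be primitive in $\Z^3$. If $v,w\in\cS_3(N)$ are orthogonal, then $q(v\times w)=q(v)q(w)$, so $v$ and $w$ belong to a frame in $\cS_3(N)$. It therefore suffices to assign colours so that every frame has exactly one vector of colour $1$.

\subsection{Frames modulo $4$}

The product of the three norms in a frame is the square of a determinant. Moreover, $q(v)$ is congruent modulo $4$ to the number of odd coordinates of $v$. If $q(v)$ is even, then we let $\varepsilon(v)\in\{\pm1\}$ be the residue modulo $4$ of the product of the two odd coordinates of $v$. Note that $\varepsilon(-v)=\varepsilon(v)$.

\begin{lemma}\label{lem:types}
After reordering, every frame $\{u,v,w\}$ has one of the following three types, where the congruences are modulo $2$, $\mathbf 1\coloneqq(1,1,1)$, and $i\in\{1,2,3\}$:
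\begin{align*}
\textup{Type A:}&\qquad u\equiv e_1,\quad v\equiv e_2,\quad w\equiv e_3;\\
\textup{Type B:}&\qquad u\equiv e_i,\quad v\equiv w\equiv\mathbf 1+e_i;\\
\textup{Type C:}&\qquad u\equiv\mathbf 1,\quad v\equiv w\equiv\mathbf 1+e_i.
\end{align*}
For Types \textup{B} and \textup{C} we have $\varepsilon(v)=-\varepsilon(w)$.
\end{lemma}

\begin{proof}
No norm is divisible by $4$, so the number of even norms is $0$ or $2$. In $\F_2^3$ the vector $\mathbf 1$ is orthogonal to no vector of odd weight. Hence three odd norms give Type A.

Suppose that $q(v)$ and $q(w)$ are even. Two vectors of weight two in $\F_2^3$ are orthogonal only if they are equal, so $v\equiv w\equiv\mathbf 1+e_i$ for some $i$. The vectors of odd weight orthogonal to $\mathbf 1+e_i$ are $e_i$ and $\mathbf 1$. If $j$ and $k$ are the other two indices, then
\[
v_jw_j+v_kw_k=-v_iw_i\equiv0\pmod4.
\]
Multiplying by $v_kw_j$ gives $v_jv_k\equiv-w_jw_k\pmod4$.
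\end{proof}

We next extend the parity colouring of Godsil and Zaks \cite{GZ}. Suppose that some of the primitive vectors in $\cS_3(N)$ have been \emph{marked}, in a way that depends only on their norm. We define
\begin{equation}\label{eqn:colouring}
c(v)\coloneqq\begin{cases}
1&\text{if }v\equiv(1,0,0)\pmod2\text{ and $v$ is not marked},\\
1&\text{if }v\equiv(0,1,1)\pmod2\text{ and $v$ is marked},\\
1&\text{if }v\equiv(1,1,0)\text{ or }(1,0,1)\pmod2\text{ and }\varepsilon(v)=-1,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
In the notation of Lemma \ref{lem:types}, we call a frame \emph{good} in the following cases:
\begin{itemize}
\item it has Type A and no vector is marked;
\item it has Type B, and either no vector is marked or the marked vectors are $u$ and exactly one of $v,w$;
\item it has Type C and exactly one of $v,w$ is marked.
\end{itemize}

\begin{lemma}\label{lem:good}
A good frame has exactly one vector of colour $1$. A frame of Type \textup{C} without marked vectors has at most one.
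\end{lemma}

\begin{proof}
For a good frame of Type A the vector of colour $1$ is $u$. For Types B and C with $i\neq1$ we have $c(u)=0$, and $c(v)+c(w)=1$ because $\varepsilon(v)=-\varepsilon(w)$. If $i=1$, then $c(v)+c(w)$ is the number of marked vectors among $v$ and $w$, while $c(u)=1$ precisely if the frame has Type B and $u$ is not marked. Both claims follow.
\end{proof}

\subsection{Orthogonal complements}

We need two facts about the binary quadratic form on the orthogonal complement of a vector. The first is local.

\begin{lemma}\label{lem:3adic}
Let $\{x,y,z\}$ be a frame in which $\operatorname{ord}_3(q(y))$ and $\operatorname{ord}_3(q(z))$ are odd. Then $q(x)=9^km$ with $k\geq0$ and $m\equiv2\pmod3$.
\end{lemma}

\begin{proof}
Up to powers of $9$, the three norms are $m$, $3a$, and $3b$, where $mab$ is a square coprime to $3$. Thus $q$ is equivalent over $\Q$ to $mX^2+3(aY^2+bZ^2)$. If $m\equiv1\pmod3$, then $a\equiv b\pmod3$, and $aY^2+bZ^2$ is non-zero of even valuation for all $(Y,Z)\in\Q_3^2\setminus\{0\}$. Then $q$ is anisotropic over $\Q_3$. This is false, since $-2$ is a square in $\Q_3$.
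\end{proof}

The second fact uses the units of the associated imaginary quadratic field.

\begin{lemma}\label{lem:single}
Let $u\in\cS_3(N)$, and let $m$ be the squarefree part of $q(u)$. Suppose that $m\notin\{1,3\}$ and that no prime divisor of $N$ splits in $K\coloneqq\Q(\sqrt{-m})$. Then $u$ lies in at most one frame of $\cS_3(N)$.
\end{lemma}

\begin{proof}
Let $x,y\in\cS_3(N)$ be orthogonal to $u$. Since $x\times y$ is a rational multiple of $u$, we have $q(x)q(y)=(x\cdot y)^2+mb^2$ for some $b\in\Q$. Put $\alpha\coloneqq x\cdot y+b\sqrt{-m}$. Then $\alpha/\overline\alpha$ has field norm $1$ and trace
\[
\frac{4(x\cdot y)^2}{q(x)q(y)}-2\in\Z\left[\tfrac1N\right],
\]
so it is a unit at every prime ideal not dividing $N$. It is also a unit at the prime ideals dividing $N$, because these are fixed by conjugation. Hence it is a unit of the ring of integers of $K$, that is, $\alpha/\overline\alpha=\pm1$. This means that $x$ and $y$ are parallel or orthogonal.
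\end{proof}

\subsection{Proof of Theorem \ref{thm:colourable}}

It remains to choose the marked vectors.

\begin{proof}[Proof of Theorem \ref{thm:colourable}]
(1) Mark $v$ if $q(v)\equiv6\pmod8$. We claim that all frames are good. This is clear for Type A. For Type C we have $q(u)\equiv3\pmod4$, and hence $\frac{q(v)}2\frac{q(w)}2\equiv3\pmod4$. So exactly one of $v,w$ is marked.

For Type B we have $q(u)\equiv1\pmod4$, and the assumption on $N$ forces $q(u)\equiv1\pmod8$. The two even coordinates $u_j,u_k$ are therefore congruent modulo $4$, and
\[
u_iv_i=-u_jv_j-u_kv_k\equiv u_j+u_k\equiv0\pmod4.
\]
Thus $4\mid v_i$ and $q(v)\equiv2\pmod8$. The same holds for $w$, so no vector is marked. By Lemma \ref{lem:good}, the map \eqref{eqn:colouring} is a colouring. This includes the case $N=6$.

\noindent
(2) Mark $v$ if $\operatorname{ord}_3(q(v))$ is odd. Every frame then has $0$ or $2$ marked vectors. An unmarked vector of odd norm has norm $9^km$ with $m\equiv1$ or $r\pmod{24}$. A sum of three squares is not congruent to $7$ modulo $8$, so in fact $m\equiv1\pmod{12}$. Lemma \ref{lem:3adic} now gives the following property:
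\begin{equation}\label{eqn:property}
\text{if a frame has two marked vectors, then its third vector has even norm.}
\end{equation}
Hence all frames of Types A and B are good. For Type C we have $q(u)\equiv3\pmod4$, so $u$ is marked, and therefore so is exactly one of $v,w$. Again all frames are good.

\noindent
(3) We mark the same vectors as in (2). Since $p_1\equiv p_2\equiv1\pmod3$, property \eqref{eqn:property} still holds. A frame that is not good thus has Type C and no marked vector. In such a frame $q(u)\equiv3\pmod8$, so the squarefree part of $q(u)$ is $p_1p_2\equiv19\pmod{24}$. In $\Q(\sqrt{-p_1p_2})$ the primes $2$ and $3$ are inert, while $p_1$ and $p_2$ ramify. By Lemma \ref{lem:single}, the vector $u$ lies in no other frame. By Lemma \ref{lem:good}, the frame has at most one vector of colour $1$. Whenever it has none, we change the colour of $u$ to $1$. The result is a colouring.

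Finally, let $p\geq5$ be a prime. Then $N=6p$ is covered by (1) if $p\equiv1,11,17,19\pmod{24}$, and by (2) if $p\equiv7,13,23\pmod{24}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:174} and Corollary \ref{cor:small}}\label{sec:174}

For a subring $R\subset\Q$ we write
\[
\cS(R)\coloneqq\left\{v\in R^3 : q(v)\in R^\times\right\}.
\]
Up to scaling, $\cS(\Z[\frac1N])$ is $\cS_3(N)$. If $c$ is a colouring of $\cS(R)$ and $g\in\mathrm{O}_3(R)$, then $c\circ g$ is again a colouring.

\subsection{Comparing two colourings of $\cS_3(6)$}

Consider the four diagonals of the cube,
\[
b_0\coloneqq(1,1,1),\qquad b_1\coloneqq(-1,1,1),\qquad b_2\coloneqq(1,-1,1),\qquad b_3\coloneqq(1,1,-1).
\]
For $k\neq\ell$, let $d_{k\ell}=d_{\ell k}$ be a primitive vector parallel to $b_k\times b_\ell$. Explicitly, we take
\begin{align*}
d_{01}&=(0,1,-1),& d_{02}&=(1,0,-1),& d_{03}&=(1,-1,0),\\
d_{23}&=(0,1,1),& d_{13}&=(1,0,1),& d_{12}&=(1,1,0).
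\end{align*}
The two vectors in the $j$-th column form a frame with $e_j$. We also put $f_{k\ell}\coloneqq b_k\times d_{k\ell}$, so that $\{b_k,d_{k\ell},f_{k\ell}\}$ is a frame with norms $3$, $2$, and $6$. The next lemma collects elementary deductions of the kind that open the proof of \cite[Theorem 3]{CMR}.

\begin{lemma}\label{lem:cube}
Let $c$ be a colouring of $\cS_3(6)$. Then we may write $\{0,1,2,3\}=\{t,i,j,z\}$, with $t=t(c)$ and $z=z(c)$ uniquely determined, so that the following hold.
\begin{enumerate}
\item Among the vectors $d_{k\ell}$, exactly $d_{ti}$ and $d_{tj}$ have colour $1$.
\item The standard basis vector orthogonal to $d_{tz}$ has colour $1$.
\item If $k\neq z$ and $c(d_{k\ell})=0$, then $c(f_{k\ell})=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exactly two of $e_1,e_2,e_3$ have colour $0$. Hence exactly two of the $d_{k\ell}$ have colour $1$, and they lie in different columns above. They therefore share one index, which gives (1). The remaining column consists of $d_{tz}$ and $d_{ij}$, which gives (2). For $k\neq z$ the vector $b_k$ is orthogonal to $d_{ti}$ or $d_{tj}$, so $c(b_k)=0$, and (3) follows.
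\end{proof}

The reflection
\[
r_k(x)\coloneqq x-\tfrac23(x\cdot b_k)b_k
\]
lies in $\mathrm{O}_3(\Z[\frac13])$ and fixes each $d_{k\ell}$. Thus $c_k\coloneqq c\circ r_k$ is a colouring of $\cS_3(6)$, and
\begin{equation}\label{eqn:agree}
c_k(d_{k\ell})=c(d_{k\ell})\qquad\text{for all }\ell\neq k.
\end{equation}
Define the set of twelve vectors
\[
F\coloneqq\{e_1,\ e_2,\ (1,\pm1,0),\ (\pm2,\pm5,5),\ (\pm5,\pm2,5)\}\subset\cS_3(6),
\]
where the signs are independent.

\begin{proposition}\label{prop:common}
Let $c$ and $c'$ be colourings of $\cS_3(6)$ with $c(e_3)=c'(e_3)=0$. Then $c(x)=c'(x)=1$ for some $x\in F$.
\end{proposition}

\begin{proof}
Let $k\mapsto k^*$ be the involution with orbits $\{0,3\}$ and $\{1,2\}$, so that the vectors $d_{kk^*}$ are $(1,\pm1,0)$. We first note that, up to scaling,
\begin{equation}\label{eqn:inF}
r_k(f_{\ell k})\in F\qquad\text{if }\ell\notin\{k,k^*\}.
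\end{equation}
Indeed, $f_{10}$ and $f_{20}$ are parallel to $(2,1,1)$ and $(1,2,1)$, whose images under $r_0$ are $-\frac13(2,5,5)$ and $-\frac13(5,2,5)$. The case $k\neq0$ follows by changing the sign of the $k$-th coordinate. This preserves $F$ up to signs, and it permutes the diagonals by the double transposition containing $(0\,k)$, which commutes with $*$.

Suppose that the claim is false. Write $t,z$ for the indices that Lemma \ref{lem:cube} attaches to $c$, and $t',z'$ for those of $c'$. Since $c(e_3)=0$, exactly one of $d_{03},d_{12}$ has colour $1$ under $c$, namely the one not involving $z$. The same holds for $c'$ and $z'$. Both vectors lie in $F$, so $c$ and $c'$ choose different ones. Hence, setting $k\coloneqq z'$, we have $c(d_{kk^*})=1$.

We claim that $t=k$. All three vectors $d_{k\ell}$ have colour $0$ under $c'$, and by \eqref{eqn:agree} also under $c'_k$. So $z(c'_k)=k$, and Lemma \ref{lem:cube} (3) gives
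\[
c'_k(f_{\ell k})=1\qquad\text{for all }\ell\neq k.
\]
If $t\neq k$, then $d_{kk^*}$ is the only vector $d_{k\ell}$ of colour $1$ under $c$. By \eqref{eqn:agree}, we then have $c_k(d_{k\ell})=0$ for both indices $\ell\notin\{k,k^*\}$. At least one of these differs from $z(c_k)$, and for this $\ell$ Lemma \ref{lem:cube} (3) gives $c_k(f_{\ell k})=1$. Then $r_k(f_{\ell k})$ has colour $1$ under both $c$ and $c'$, which by \eqref{eqn:inF} contradicts our assumption.

Thus $t=z'$, and by symmetry $t'=z$. By Lemma \ref{lem:cube} (2), the same standard basis vector has colour $1$ under $c$ and $c'$. It is $e_1$ or $e_2$, and both lie in $F$. This is a contradiction.
\end{proof}

\subsection{Quarter turns}

For a vector $u$ with $q(u)=1$, the rotation through a right angle about $u$ is
\[
\rho_u(x)\coloneqq(u\cdot x)u+u\times x.
\]
We apply Proposition \ref{prop:common} to a colouring and its quarter turn.

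\begin{proposition}\label{prop:quarter}
Let $R\subset\Q$ be a subring containing $\frac16$, and let $c$ be a colouring of $\cS(R)$. Suppose that $u\in R^3$ satisfies $q(u)=1$ and $q(u\times x)\in R^\times$ for all $x\in F$. Then at least one of $u$, $e_3$, and $\rho_u(e_3)$ has colour $1$.
\end{proposition}

\begin{proof}
Suppose that all three have colour $0$. Since $\rho_u\in\mathrm{O}_3(R)$, Proposition \ref{prop:common} applies to the restrictions of $c$ and $c\circ\rho_u$ to $\cS_3(6)$. It yields $x\in F$ such that $x$ and $\rho_u(x)$ both have colour $1$. The vectors
\[
u,\qquad u\times x,\qquad\rho_u(u\times x)
\]
form a frame in $\cS(R)$. The second is orthogonal to $x$ and the third to $\rho_u(x)$. Hence all three have colour $0$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:174}}

The prime $29$ comes from the simplest choice of $u$, while $53$ needs a short separate argument.

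\begin{proof}[Proof of Theorem \ref{thm:174}]
Suppose that $\cS_3(174)$ has a colouring $c$. Permuting coordinates, we may assume that $c(e_3)=0$. For $x\in F$ we have $q(e_3\times x)=x_1^2+x_2^2\in\{1,2,29\}$. Proposition \ref{prop:quarter} with $R=\Z[\frac1{174}]$ and $u=e_3$ then gives $c(e_3)=1$, a contradiction.

Next suppose that $c$ is a colouring of $\cS_3(318)$. The symmetries of the cube induce all permutations of its diagonals, so we may assume that $t(c)=0$ and $z(c)=1$. Then $d_{02}$ and $d_{03}$ have colour $1$, and $e_3$ has colour $0$. Up to scaling we have
\begin{align*}
r_0(f_{31})&=(7,-2,1),& r_0(f_{32})&=(2,-7,-1),\\
r_1(f_{23})&=(2,7,1),& r_1(f_{20})&=(7,2,-1).
\end{align*}
By \eqref{eqn:agree} we have $t(c_0)=0$ and $z(c_0)=1$, so Lemma \ref{lem:cube} (3) shows that both vectors in the first row have colour $1$ under $c$. Hence $(2,7,0)$ and $(7,2,0)$ have colour $0$. From the frames
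\[
\{e_3,\ (2,7,0),\ (7,-2,0)\}\qquad\text{and}\qquad\{e_3,\ (7,2,0),\ (2,-7,0)\}
\]
we see that $(7,-2,0)$ and $(2,-7,0)$ have colour $1$. So both vectors in the second row have colour $0$, that is, $c_1(f_{23})=c_1(f_{20})=0$.

By \eqref{eqn:agree} we have $z(c_1)=1$, and Lemma \ref{lem:cube} (3) now gives $c_1(d_{23})=c_1(d_{02})=1$. Interchanging the last two coordinates interchanges the indices $2$ and $3$ and preserves our assumptions, so also $c_1(d_{03})=1$. This contradicts Lemma \ref{lem:cube} (1).
\end{proof}

\subsection{Proof of Corollary \ref{cor:small}}

We now combine the results obtained so far.

\begin{proof}[Proof of Corollary \ref{cor:small}]
By Theorem \ref{thm:known3} we may assume that $N=6m$, where $m\leq100$ is squarefree and coprime to $30$. Then $m$ is $1$, a prime, $77$, or $91$. Theorem \ref{thm:colourable} gives a colouring for $m=1$, for $m=91$, and for all such primes except $29$ and $53$. For $m\in\{29,53,77\}$ there is no colouring, by Theorem \ref{thm:174} and Theorem \ref{thm:known3} (2).

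A proper divisor of one of the five listed integers is either not divisible by $6$ or lies in $\{6,42,66,102\}$. Minimality thus follows from Theorems \ref{thm:known3} and \ref{thm:colourable}.
\end{proof}

\section{Proofs of Theorem \ref{thm:avoid} and Corollary \ref{cor:infinite}}\label{sec:avoid}

Fix $M$ coprime to $6$. Replacing $M$ by a multiple, we may assume that $29\mid M$. Let $R$ be the ring of rational numbers with denominator coprime to $M$. We apply Proposition \ref{prop:quarter} with an axis that is parallel to $e_3$ modulo every prime divisor of $M$ except $29$.

\subsection{Tilting the axis}

We call $\zeta=\gamma+i\sigma$ \emph{admissible} if $\gamma,\sigma\in R$ satisfy $\gamma^2+\sigma^2=1$ and
\[
\gamma\sigma\not\equiv0\pmod{29},\qquad\sigma\equiv0\pmod p\quad\text{for all primes }p\mid M\text{ with }p\neq29.
\]

\begin{lemma}\label{lem:tilt}
Let $c$ be a colouring of $\cS(R)$ and let $\gamma+i\sigma$ be admissible. If $y,w\in R^3$ are orthonormal and $c(y)=1$, then $c(\sigma y+\gamma w)=1$.
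\end{lemma}

\begin{proof}
Put $u\coloneqq(\sigma,0,\gamma)$. As $x$ runs through $F$, the norm $q(u\times x)=q(x)-(u\cdot x)^2$ takes the values
\begin{equation}\label{eqn:norms}
\gamma^2,\qquad1,\qquad2-\sigma^2,\qquad54-(5\gamma\pm2\sigma)^2,\qquad54-25(\gamma\pm\sigma)^2.
\end{equation}
We check that these are units in $R$. Modulo a prime $p\mid M$ other than $29$, they are congruent to $1$, $1$, $2$, $29$, and $29$, and so they are non-zero. Modulo $29$ the first three are non-zero, since $2$ is a quadratic non-residue. The last two are congruent modulo $29$ to
\[
\sigma(21\sigma\mp20\gamma)\qquad\text{and}\qquad\mp50\gamma\sigma.
\]
The second of these is non-zero. So is the first, since $21\sigma\equiv\pm20\gamma$ would give
\[
21^2=21^2\left(\gamma^2+\sigma^2\right)\equiv\left(21^2+20^2\right)\gamma^2=29^2\gamma^2\equiv0\pmod{29}.
\]
Hence $u$ satisfies the hypothesis of Proposition \ref{prop:quarter}.

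The cross product completes every orthonormal pair in $R^3$ to an orthonormal basis. Thus there exists $g\in\mathrm{O}_3(R)$ with $g(e_2)=y$ and $g(u)=-w$. Under $c\circ g$ the vector $e_2$ has colour $1$, so $u$ and $e_3$ have colour $0$. By Proposition \ref{prop:quarter}, the vector $\rho_u(e_3)=\gamma u-\sigma e_2$ has colour $1$ under $c\circ g$. Its image under $g$ is $-(\sigma y+\gamma w)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:avoid}}

We use Lemma \ref{lem:tilt} for an angle and for its double.

\begin{proof}[Proof of Theorem \ref{thm:avoid}]
Suppose that $\cS_3(N)$ is colourable for all $N$ coprime to $M$. Up to scaling, every finite subset of $\cS(R)$ lies in such a set. Each condition in the definition of a colouring involves only finitely many vectors, so by compactness $\cS(R)$ has a colouring $c$. We may assume that $c(e_1)=1$.

Choose an integer $n\equiv2\pmod{29}$ which is divisible by all other prime divisors of $M$. Then $1+n^2$ is coprime to $M$, and
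\[
\zeta\coloneqq\frac{1-n^2+2ni}{1+n^2}\in R[i]
\]
has absolute value $1$. We have $\zeta\equiv1\pmod p$ for all primes $p\mid M$ other than $29$, while
\[
\zeta\equiv\frac{-3+4i}5\pmod{29},\qquad\zeta^2\equiv\frac{-7-24i}{25}\pmod{29}.
\]
So both $\zeta$ and $\zeta^2$ are admissible.

Identify $(a,b,0)\in R^3$ with $a+bi\in R[i]$. Let $y\in R[i]$ have absolute value $1$ and colour $1$. Lemma \ref{lem:tilt} with $w=-iy$ shows that $-i\zeta y$ and $-i\zeta^2y$ also have colour $1$. Starting from $y=1$, two applications of the first rule give colour $1$ to $-\zeta^2$, and one application of the second gives colour $1$ to $-i\zeta^2$. These two vectors are orthogonal, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
Since $\cS_3(6)$ is colourable, every minimal integer has a prime divisor $p\geq5$. Given finitely many minimal integers, let $M$ be the product of all their prime divisors $p\geq5$. The integer $N$ provided by Theorem \ref{thm:avoid} has a minimal divisor. This divisor is coprime to $M$, so it is not one of the given integers.
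\end{proof}

\section{Other $d$ and the remaining cases}\label{sec:other}

\subsection{The case $d\geq2p$}

We use a count modulo $p$, in the spirit of the parity proofs of the Kochen--Specker theorem (see e.g.\ \cite{CEG}).

\begin{proof}[Proof of Theorem \ref{thm:higher} \textup{(1)}]
By Theorem \ref{thm:knownd} (1) and (2), it suffices to show that $\cS_{2p}(p)$ is not colourable for odd $p$. Suppose that $c$ is a colouring. We may assume that $c(e_1)=1$.

Let $X$ be the set of vectors in $\{0,\pm1\}^{2p}$ with first entry $1$ and exactly $p$ non-zero entries. Then
\[
|X|=2^{p-1}\binom{2p-1}{p-1}\equiv1\pmod p.
\]
The group $G$ of signed permutation matrices fixing $e_1$ acts transitively on $X$.

By Paley \cite{Paley}, there is a square matrix $C$ of order $p+1$ with zeros on the diagonal, entries $\pm1$ elsewhere, and $CC^T=pI$. Its rows, padded with zeros, form a frame together with $e_{p+2},\dots,e_{2p}$. After changing signs, $p$ vectors $x_1,\dots,x_p$ of this frame lie in $X$, and the others are orthogonal to $e_1$. Hence $\sum_{j=1}^pc(gx_j)=1$ for every $g\in G$. Averaging over $G$ gives
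\[
p\sum_{x\in X}c(x)=|X|,
\]
which is impossible modulo $p$.
\end{proof}

\subsection{The case $d\leq9$}

The following construction rests on the classical fact that an ovoid of the hyperbolic quadric in $\F_2^8$ meets every maximal singular subspace. We argue directly in terms of codes.

\begin{proof}[Proof of Theorem \ref{thm:higher} \textup{(2)}]
By Theorem \ref{thm:knownd} (1) we may take $d=9$. Let $H\subset\F_2^9$ be the extended Hamming code of length $8$, with a zero appended to each word. It is self-orthogonal of dimension $4$, and all of its weights are divisible by $4$. Write $\overline v$ for the reduction of $v$ modulo $2$, and let $\mathbf 1\in\F_2^9$ be the all-one vector. We give $v\in\cS_9(N)$ colour $1$ if and only if $\overline v+\mathbf 1\in H$.

All norms in $\cS_9(N)$ are congruent to $1$ modulo $4$. In particular, parallel vectors have the same reduction, and $\overline v\cdot\mathbf 1=1$. If $v\cdot w=0$, then $(\overline v+\mathbf 1)\cdot(\overline w+\mathbf 1)=1$, so $v$ and $w$ do not both have colour $1$.

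Now let $x_1,\dots,x_9$ be a frame. The reductions form an orthonormal basis of $\F_2^9$, and expanding $\mathbf 1$ in this basis gives $\sum_j\overline{x_j}=\mathbf 1$. For $J\subset\{1,\dots,9\}$, the weight of $\sum_{j\in J}\overline{x_j}$ is congruent modulo $4$ to
\[
q\Bigl(\sum_{j\in J}x_j\Bigr)=\sum_{j\in J}q(x_j)\equiv|J|\pmod4.
\]
Thus, written in this basis, $H$ is again a code of dimension $4$ whose weights lie in $\{0,4,8\}$. Each coordinate is non-zero on $0$ or $8$ of its words, so the sum of all weights is divisible by $8$. As $8\nmid15\cdot4$, some word has weight $8$. This word is $\sum_{j\neq k}\overline{x_j}=\overline{x_k}+\mathbf 1$ for some $k$, and so $x_k$ has colour $1$.
\end{proof}

\subsection{The remaining cases}

Our results do not amount to a full classification of the colourable sets $\cS_d(N)$. In dimension three, the smallest value that we cannot decide is $N=606=6\cdot101$. Among squarefree $N$ with at most three prime divisors, the undecided values are exactly the $N=6p$ with $p\equiv5\pmod{24}$ and $p\geq101$. We do not know whether infinitely many of these are minimal. In dimension six, the smallest undecided value is $N=7$.

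\end{document}
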